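\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\oo{{\scriptstyle{\mathcal O}}}
\def\GL{\mathrm{GL}}
\def\mult{\mathrm{mult}}
\def\can{\mathrm{can}}

\newtheorem{thry}{Theorem}
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title{The signed count of real lines from one explicit hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

At least three of the 27 lines on a smooth real cubic surface are real. Segre \cite{Se} divided the real lines into hyperbolic and elliptic ones, and his classification shows that the former always outnumber the latter by 3. Okonek and Teleman \cite{OT} and, independently, Finashin and Kharlamov \cite{FK1} extended this signed count to all dimensions.

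Let $V$ be a real vector space of dimension $n\geq 3$, put $m:=n-2$ and $k:=2n-5=2m-1$, and let $U$ be the tautological bundle on the Grassmannian $G_2(V)$. The real lines on a hypersurface of degree $k$ in $\P(V)$ are the zeros of a section of $S^k(U^\vee)\simeq S^k(U)$. This bundle has a canonical relative orientation, so its Euler class is an integer, and the main theorem of \cite{OT} is the formula
$$e_{S^k(U)}=k!!:=1\cdot 3\cdot\ldots\cdot k\ .$$
This note has two goals:
\begin{enumerate}
\item to prove this theorem, sign included, by writing down a hypersurface with exactly $k!!$ real lines, all of sign $+1$,
\item to deduce that the resulting lower bound $k!!$ for the number of real lines is attained for every $n$.
\end{enumerate}
In coordinates $(u,v,x_1,\dots,x_m)$ the hypersurface is
$$p_1+q\,p_2+\dots+q^{m-1}p_m=0\ ,$$
where $q$ is the sum of the squares of the coordinates, and $p_j$ is a product of $k-2(j-1)$ distinct linear forms $x_j-bu$.

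\medskip
The first section fixes the orientation conventions, which are those of \cite{OT}. It recalls the only topological fact needed for the theorem, namely that the Euler class counts the zeros of a section with signs. It also recalls the Jacobian matrix at a line, which is well known (see \cite{H}, \cite[Section 4]{OT}).

\medskip
The second section contains the proof, which has two steps. On a real 2-plane $q$ is irreducible, so it divides no non-zero product of real linear forms. Hence a real line lies on our hypersurface only if all the $p_j$ vanish on it, and this leaves $k\cdot(k-2)\cdot\ldots\cdot 1$ lines. At each of them the Jacobian matrix is triangular, and its diagonal entries come in equal pairs.

The earlier proofs for general $n$ that we know compute the Euler class without finding any lines. The shortest is that of \cite{FK1}. It identifies the oriented Grassmannian with a complex quadric, splits the symmetric power into complex line bundles, and multiplies their Chern classes; the orientation is the one given by the splitting. The proof in \cite{OT} uses a splitting of the same kind, and needs several further comparisons of orientations to obtain the canonical sign. Levine \cite{Le} carries the splitting method over to Witt cohomology. Basu, Lerario, Lundberg and Peterson \cite{BLLP} obtain the absolute value from the Kac--Rice formula. The argument below needs no splitting, no complexification, no computation in a cohomology ring and no integration. The sign is read off in the very bases which define the canonical orientation.

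The idea of evaluating the Euler class on a special hypersurface is not new. Kass and Wickelgren \cite{KW} use the Fermat cubic surface, and Pauli \cite{Pa} uses a deformation of the Fermat quintic threefold. Finashin and Kharlamov \cite{FK2} observe that the form $\sum_j x_ju^{2m-2j}v^{2j-2}$ has Jacobian determinant 1 at the line $x_1=\dots=x_m=0$, and our second step is a variant of this observation. What we add is the use of the powers of a definite form, which controls {\it all} the real lines in every dimension. Sharpness of the bound is classical for $n=4$, and Brazelton \cite{Br} has recently proved it for $n=5$ by a certified numerical computation. We are not aware of an earlier proof for $n\geq 6$.

\medskip
We end with a remark showing that the construction also applies to complete intersections of odd degrees.

\section{Euler classes and intrinsic signs}

\subsection{The Euler class as a signed count}

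Let $\xi$ be a real vector bundle of rank $d$ on a closed, connected, smooth $d$-manifold $B$. A {\it relative orientation} of $\xi$ is an isomorphism $\oo_\xi\to\oo_B$ of orientation sheaves or, equivalently, a trivialization of $\oo_B\otimes\oo_\xi$. Together with Poincar\'e duality it identifies $H^d(B;\oo_\xi)$ with $\Z$, so the Euler class $e_\xi$ becomes an integer. It also defines the local degree $\deg_x(s)$ of a smooth section $s$ at an isolated zero $x$. The zero is {\it regular} if the derivative $D_xs:T_xB\to\xi_x$ is invertible. In this case $\deg_x(s)$ is the sign of $\det(D_xs)$, computed in bases with corresponding orientations, and we call it the {\it sign} of $x$.

\begin{pr}[Poincar\'e--Hopf]\label{PH}
If $\xi$ is relatively oriented and $s$ is a smooth section with finite zero set $Z(s)$, then
$$e_\xi=\sum_{x\in Z(s)}\deg_x(s)\ .$$
\end{pr}

For orientable $B$ this is \cite[Theorem 11.17]{BT}. The general case follows by passing to the orientation cover of $B$, which doubles both sides.

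\subsection{The canonical relative orientation. The sign of a line}\label{orient}

From now on $B:=G_2(V)$ and $\xi:=S^k(U^\vee)$. The fibre $\xi_W$ is the space of forms of degree $k$ on the plane $W$, so $\xi$ has rank $k+1=2m=\dim B$. A form $f$ of degree $k$ on $V$ gives the section $s_f(W):=f|_W$, whose zeros correspond to the real lines $\P(W)$ on the hypersurface $f=0$.

We say that linear coordinates $(u,v,y_1,\dots,y_m)$ on $V$ are {\it adapted} to $W$ if $W=\{y_1=\dots=y_m=0\}$. The planes near $W$ are then the graphs
\begin{equation}\label{chart}
y_j=\alpha_ju+\beta_jv\qquad(1\leq j\leq m)\ ,
\end{equation}
and we obtain ordered bases
\begin{equation}\label{bases}
(\partial_{\alpha_1},\partial_{\beta_1},\dots,\partial_{\alpha_m},\partial_{\beta_m})\ \hbox{ of }T_WB\ ,\qquad (u^k,u^{k-1}v,\dots,v^k)\ \hbox{ of }\xi_W\ .
\end{equation}
Under the identification $T_WB=W^\vee\otimes V/W$ one has $\partial_{\alpha_j}=u\otimes e_j$ and $\partial_{\beta_j}=v\otimes e_j$, where $(e_j)$ is the basis of $V/W$ dual to $(y_j)$.

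Another choice of adapted coordinates changes the basis $(u,v)$ of $W^\vee$ by some $A\in\GL(2,\R)$, and the basis $(e_j)$ by some $C\in\GL(m,\R)$. The two bases (\ref{bases}) then change by matrices with determinants
\begin{equation}\label{change}
\det(A)^m\det(C)^2\qquad\hbox{and}\qquad \det(A)^{k(k+1)/2}=\det(A)^{km}\ .
\end{equation}
These have the same sign, because $k$ is odd. Since adapted coordinates can locally be chosen to depend continuously on $W$, the following definition makes sense.

\begin{dt}
The {\it canonical relative orientation} $\theta_\can$ of $\xi$ is the one under which the orientations of the two bases (\ref{bases}) correspond.
\end{dt}

The order of the vectors in (\ref{bases}) is the one prescribed in \cite[Sections 3.1 and 4]{OT}, so this is the relative orientation used there.

Let $\tilde G_2(V)$ be the Grassmannian of oriented planes, with tautological bundle $\tilde U$. For an oriented plane we allow only those adapted coordinates for which $(u,v)$ is a positive basis of $W^\vee$. Both numbers (\ref{change}) are then positive, so (\ref{bases}) defines the canonical orientations of $\tilde G_2(V)$ and of $S^k(\tilde U^\vee)$. By construction, the relative orientation they determine is the pull-back of $\theta_\can$.

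For $S^k(U)$ and $S^k(\tilde U)$ one uses in the same way the monomials $(w_1^k,w_1^{k-1}w_2,\dots,w_2^k)$ in the basis $(w_1,w_2)$ of $W$ dual to $(u,v)$. An inner product on $V$ gives an isomorphism $U\simeq U^\vee$ which sends orthonormal bases to their dual bases. The induced isomorphisms $S^k(U)\simeq S^k(U^\vee)$ and $S^k(\tilde U)\simeq S^k(\tilde U^\vee)$ therefore respect all these conventions.

\begin{lm}\label{jac}
Let $W$ be a zero of $s_f$, choose coordinates adapted to $W$, and put $Q_j:=(\partial f/\partial y_j)|_W$. In the bases (\ref{bases}), the columns of the matrix of $D_Ws_f$ are the coefficient vectors of
$$uQ_1,\ vQ_1,\ \dots,\ uQ_m,\ vQ_m\ .$$
\end{lm}

\begin{proof}
Use $(u,v)$ as coordinates on each plane (\ref{chart}). Then $s_f$ becomes the map
$$(\alpha,\beta)\mapsto f(u,v,\alpha_1u+\beta_1v,\dots,\alpha_mu+\beta_mv)\ ,$$
whose partial derivatives at $0$ with respect to $\alpha_j$ and $\beta_j$ are $uQ_j$ and $vQ_j$.
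\end{proof}

\section{Counting the real lines on one hypersurface}

\subsection{The value of the Euler class}

\begin{thry}[Okonek--Teleman]\label{main}
Let $V$ be a real vector space of dimension $n\geq 3$, and let $k=2n-5$. With the canonical orientation conventions,
$$e_{S^k(U)}=1\cdot 3\cdot\ldots\cdot k\ ,\qquad e_{S^k(\tilde U)}=2\,(1\cdot 3\cdot\ldots\cdot k)\ .$$
\end{thry}

The proof rests on two lemmas about a single form. Fix linear coordinates $(u,v,x_1,\dots,x_m)$ on $V$, let $(d_1,d_2,\dots,d_m):=(k,k-2,\dots,1)$, and put
\begin{equation}\label{F}
q:=u^2+v^2+\sum_{j=1}^m x_j^2\ ,\qquad p_j:=\prod_{b=1}^{d_j}(x_j-bu)\ ,\qquad F:=\sum_{j=1}^m q^{j-1}p_j\ .
\end{equation}
The form $F$ is homogeneous of degree $k$. The integer vectors $a=(a_1,\dots,a_m)$ with $1\leq a_j\leq d_j$ define $d_1\cdots d_m=k!!$ distinct 2-planes
$$W_a:=\{x_1=a_1u,\ \dots,\ x_m=a_mu\}\ .$$

\begin{lm}\label{zeros}
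The zeros of $s_F$ in $G_2(V)$ are exactly the planes $W_a$.
\end{lm}

\begin{proof}
Every $p_j$ vanishes on $W_a$, and hence so does $F$.

Conversely, let $F|_W=0$. The binary quadratic form $q|_W$ is positive definite, so it is irreducible in the factorial ring $\R[W]$ of real polynomials on $W$. Suppose that $p_j|_W\neq 0$ for some $j$, and take the least such $j$. Cancelling $(q|_W)^{j-1}$ in the equation $F|_W=0$ shows that $q|_W$ divides $p_j|_W$. This is impossible, since $p_j|_W$ is a non-zero product of real linear forms. So every $p_j$ vanishes on $W$, and therefore one of its factors $x_j-a_ju$ does. Thus $W\subset W_a$, and both spaces have dimension 2.
\end{proof}

\begin{lm}\label{signs}
Every $W_a$ is a regular zero of $s_F$ of sign $+1$.
\end{lm}

\begin{proof}
The coordinates $u$, $v$, $y_j:=x_j-a_ju$ are adapted to $W_a$, and $\partial/\partial y_j=\partial/\partial x_j$. All the $p_i$ vanish on $W_a$, and only $p_j$ involves $x_j$. Hence
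$$Q_j=\Big(q^{j-1}\,\frac{\partial p_j}{\partial x_j}\Big)\Big|_{W_a}=c_j\,u^{d_j-1}(v^2+\lambda u^2)^{j-1}\ ,$$
where
$$c_j:=\prod_{1\leq b\leq d_j,\ b\neq a_j}(a_j-b)\neq 0\ ,\qquad \lambda:=1+a_1^2+\dots+a_m^2\ .$$
The forms $uQ_1,vQ_1,\dots,uQ_m,vQ_m$ thus have degrees $0,1,\dots,2m-1$ in the variable $v$. By Lemma \ref{jac} the matrix of $D_{W_a}s_F$ in the bases (\ref{bases}) is upper triangular, with diagonal $(c_1,c_1,\dots,c_m,c_m)$. Its determinant is $(c_1\cdots c_m)^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{zeros} and \ref{signs}, the section $s_F$ of $S^k(U^\vee)\simeq S^k(U)$ has exactly $k!!$ zeros, all regular and of sign $+1$. Its pull-back to the double cover $\tilde G_2(V)$ has twice as many zeros, again regular and of sign $+1$. Both formulae follow from Proposition \ref{PH}.
\end{proof}

\noindent{\bf Example} ($n=5$, $k=5$): The quintic threefold
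$$\prod_{b=1}^5(x_1-bu)+q\prod_{b=1}^3(x_2-bu)+q^2(x_3-u)=0$$
has $5\cdot 3\cdot 1=15$ real lines, one for each choice of a linear factor in each of the three summands. At such a line the matrix of the derivative is
$$\begin{pmatrix}
c_1&0&\lambda c_2&0&\lambda^2&0\\
0&c_1&0&\lambda c_2&0&\lambda^2\\
0&0&c_2&0&2\lambda&0\\
0&0&0&c_2&0&2\lambda\\
0&0&0&0&1&0\\
0&0&0&0&0&1
\end{pmatrix}\ .$$

\subsection{The lower bound and its sharpness}

The {\it multiplicity} $\mult_x(s)$ of a section $s$ at a zero $x$ is the dimension, possibly infinite, of its local algebra. This algebra is the quotient of the ring of germs of smooth functions at $x$ by the ideal generated by the components of $s$. When the multiplicity is finite, the theorem of Eisenbud and Levine \cite{EL} expresses $\deg_x(s)$ as the signature of a symmetric bilinear form on the local algebra. Hence $|\deg_x(s)|\leq\mult_x(s)$ at every isolated zero.

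Part (1) of the next statement, and its deduction from the theorem, are due to Okonek and Teleman \cite{OT}. Part (2) comes from the form (\ref{F}).

\begin{co}
Let $n\geq 3$ and $k=2n-5$.
\begin{enumerate}
\item If $f$ is a real form of degree $k$ on $V$ and the set ${\mathcal R}$ of real lines on the hypersurface $f=0$ is finite, then
$$\sum_{l\in{\mathcal R}}\mult_l(s_f)\geq k!!\ .$$
\item For all $f$ in a non-empty open set of real forms of degree $k$, the hypersurface $f=0$ contains exactly $k!!$ real lines, all of multiplicity 1 and sign $+1$. This set meets every non-empty Zariski open set of complex forms. In particular the bound is attained by real hypersurfaces which are smooth over $\C$.
\end{enumerate}
\end{co}

\begin{proof}
(1) Theorem \ref{main} and Proposition \ref{PH} give
$$k!!=\sum_{l\in{\mathcal R}}\deg_l(s_f)\leq\sum_{l\in{\mathcal R}}\mult_l(s_f)\ .$$
(2) By Lemma \ref{signs} and the implicit function theorem, the points $W_a$ have disjoint open neighbourhoods $N_a$ such that, for $f$ close to $F$, the section $s_f$ has exactly one zero in each $N_a$. This zero is regular, hence of multiplicity 1, and has sign $+1$. By Lemma \ref{zeros}, $s_F$ does not vanish on the compact set $G_2(V)\setminus\bigcup_a N_a$, so neither does $s_f$ for $f$ close to $F$. Finally, a complex polynomial which vanishes on a non-empty open subset of $\R^N$ is zero, so such a subset is Zariski dense in $\C^N$.
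\end{proof}

\begin{re}
Let $k_i=2m_i-1$, for $1\leq i\leq r$, be positive odd integers with $\sum_i m_i=m$. Since $\sum_i k_im_i\equiv m$ (mod 2), the monomial bases define a relative orientation of $\bigoplus_i S^{k_i}(U^\vee)$ as in Section \ref{orient}. Divide $x_1,\dots,x_m$ into consecutive groups of $m_1,\dots,m_r$ variables. From the $i$-th group build a form $F_i$ of degree $k_i$ as in (\ref{F}), keeping the same form $q$ in all $n$ variables.

The proof of Lemma \ref{zeros}, applied to each $F_i$, shows that $F_1=\dots=F_r=0$ contains exactly $\prod_i k_i!!$ real lines. On such a line the derivatives of $F_i$ with respect to the variables of the other groups vanish. The Jacobian matrix is therefore block diagonal, with blocks as in Lemma \ref{signs}. So the Euler class equals $\prod_i k_i!!$, as one also finds by the splitting method, and this lower bound is attained too.
\end{re}

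\begin{thebibliography}{BLLP}

\bibitem[BLLP]{BLLP} S. Basu, A. Lerario, E. Lundberg, C. Peterson, {\it Random fields and the enumerative geometry of lines on real and complex hypersurfaces}, Math. Ann. 374 (2019); arXiv:1610.01205.

\bibitem[BT]{BT} R. Bott, L. W. Tu, {\it Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem[Br]{Br} T. Brazelton, {\it Lines on real quintic threefolds}, arXiv:2612.35222.

\bibitem[EL]{EL} D. Eisenbud, H. I. Levine, {\it An algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of Math. 106 (1977), 19--44.

\bibitem[FK1]{FK1} S. Finashin, V. Kharlamov, {\it Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. 2013, no. 16, 3639--3646; arXiv:1201.2897.

\bibitem[FK2]{FK2} S. Finashin, V. Kharlamov, {\it Segre indices and Welschinger weights as options for invariant count of real lines}, arXiv:1901.06586.

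\bibitem[H]{H} J. Harris, {\it Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem[KW]{KW} J. L. Kass, K. Wickelgren, {\it An arithmetic count of the lines on a smooth cubic surface}, Compos. Math. 157 (2021), 677--709.

\bibitem[Le]{Le} M. Levine, {\it Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. 236 (2019); arXiv:1806.10108.

\bibitem[OT]{OT} Ch. Okonek, A. Teleman, {\it Intrinsic signs and lower bounds in real algebraic geometry}, J. reine angew. Math. 688 (2014), 219--241; arXiv:1112.3851. Section numbers refer to the arXiv version.

\bibitem[Pa]{Pa} S. Pauli, {\it Quadratic types and the dynamic Euler number of lines on a quintic threefold}, Adv. Math. 405 (2022); arXiv:2006.12089.

\bibitem[Se]{Se} B. Segre, {\it The Non-singular Cubic Surfaces}, Oxford University Press, 1942.

\end{thebibliography}

\end{document}
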